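% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\TagsOnRight
\magnification=\magstep1
\NoBlackBoxes

\def\F{\Cal F}
\def\E{\Cal E}
\def\calM{\Cal M}
\def\calN{\Cal N}
\def\calQ{\Cal Q}
\def\RR{\Bbb R}
\def\ZZ{\Bbb Z}
\def\CC{\Bbb C}
\def\ind{\operatorname{ind}}

\topmatter
\title Equivariant Novikov inequalities by a comparison of ranks
\endtitle
\abstract
We give a short proof of the equivariant Novikov inequalities of
Braverman and Farber in their full generality. After the Borel
construction, the two sides of the inequalities become the Poincar\'e
polynomials of two differentials on one finite dimensional space of
simplicial cochains. The second differential comes from the first by a
substitution, which cannot increase ranks. The proof uses no spectral
theory and no Novikov complex, and it does not use the classical
Morse--Bott inequalities.
\endabstract
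\endtopmatter

\document

Morse theory for closed 1-forms began in 1981 with the work of
S.~Novikov \cite{12}. Fifteen years later M.~Braverman and M.~Farber
\cite{3, Theorem 7} extended his inequalities to manifolds with an action
of a compact Lie group, allowing coefficients in a flat bundle and zeros
which are non-degenerate in the sense of Bott. In this paper we derive
their theorem from the fact that {\it a ring homomorphism takes vanishing
minors to vanishing minors}.

The original proof \cite{4} passes to finite dimensional Borel quotients,
and we keep this short step. The difficulty lies in the non-equivariant
statement which remains. It was proved in \cite{5} by estimating the
small eigenvalues of a deformed Laplacian; the analysis was later
simplified by Braverman and V.~Silantyev \cite{6}.

Closer to this paper are the topological methods of Farber \cite{7,8}.
They lead to a proof by a chain of three inequalities. The first passes
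from the given form to a nearby rational one, by the approximation of
D.~Tischler \cite{13} (cf\. \cite{7, \S 2}) and semicontinuity on a
variety of flat line bundles. The second passes from a rational form to a
function. Here one either takes a limit over cyclic coverings \cite{7},
or cuts the manifold along a hypersurface and builds a mapping cone over
a polynomial ring, the {\it deformation complex} of \cite{8, \S 6.3}. The
third is the Morse--Bott inequality for that function. For forms with
Bott singularities see also \cite{9} and the book \cite{10}; we did not
have the full texts of these two works, and our comparison is with the
arguments of \cite{7,8}.

We borrow from this work the ideas of rounding the periods, of cutting,
and of letting the monodromy across the cut degenerate. Two observations
shorten the chain to a single inequality. First, we round the periods
{\it relative to the critical set}. This gives a map to the circle with
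{\it only one critical value}, so that the Morse polynomial is {\it
equal} to the relative Poincar\'e polynomial of the cut manifold.
Secondly, the rounding defines a ring homomorphism, which can be applied
directly to the simplicial coboundary twisted by the original form. Thus
the rational case needs no separate treatment, and the variety of line
bundles, the coverings and the mapping cone all drop out.

\subheading{1. Basic forms and equivariant cohomology}
Let a compact Lie group $G$ act on a closed manifold $M$. We assume
neither connectedness nor orientability. Let $\theta$ be a closed real
1-form on $M$ which is {\it basic}, i.e\. invariant and zero along the
orbits. Let $\F$ be an {\it equivariant flat bundle}, i.e\. a complex
$G$-vector bundle with an invariant flat connection whose covariant
derivatives along the orbits are given by the action of the Lie algebra.
One such bundle is $\E_\theta=M\times\CC$ with the connection $d+\theta$.
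These are the conditions under which forms and flat bundles descend to
the quotient by a free action.

Given $n$, choose a closed $(n+1)$-connected manifold $E$ on which $G$
acts freely; for example, embed $G$ in a unitary group and take a Stiefel
manifold. Then $E\times_G\F$ is a flat bundle over the closed manifold
$E\times_GM$, and the {\it twisted equivariant cohomology} is, by
definition,
$$
H^i_G(M,\F)=H^i(E\times_GM,\,E\times_G\F),\qquad i\le n. \tag1
$$
In these degrees (1) is the cohomology of the full Borel construction,
so the choice of $E$ is immaterial. The same $E$ serves for all closed
subgroups of $G$.

\subheading{2. The two counting series}
Put $\xi=[\theta]$. The {\it equivariant Novikov number}
$\beta_i^G(\xi,\F)$ is the value taken by
$\dim H^i_G(M,\F\otimes\E_{t\theta})$ at all but finitely many $t\in\RR$.
Its existence will be proved along with the theorem. The {\it Novikov
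series} is
$$
\calN^G_{\xi,\F}(\lambda)=\sum_i\lambda^i\beta_i^G(\xi,\F). \tag2
$$

Suppose that $\theta$ is {\it non-degenerate in the sense of Bott}: its
zero set $C$ is a submanifold, and the Hessian of a local primitive of
$\theta$ is non-degenerate on the normal bundle of $C$. Split this bundle
invariantly as $\nu^+\oplus\nu^-$, with the Hessian positive on $\nu^+$
and negative on $\nu^-$. For a component $Z$ of $C$, write $\ind(Z)$ and
$o(Z)$ for the rank and the orientation bundle of $\nu^-|_Z$, and $G_Z$
for the subgroup preserving $Z$. The {\it Morse series} is
$$
\calM^G_{\theta,\F}(\lambda)=\sum_Z\frac{\lambda^{\ind(Z)}}{|G:G_Z|}
\sum_i\lambda^i\dim H^i_{G_Z}\big(Z,\F|_Z\otimes o(Z)\big). \tag3
$$
When $G$ is trivial, (2) and (3) are polynomials, and we omit $G$ from
the notation.

\proclaim{3. Theorem {\rm (Braverman and Farber \cite{3})}}
For every closed basic 1-form $\theta$, non-degenerate in the sense of
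Bott, and every equivariant flat bundle $\F$ over $M$,
$$
\calM^G_{\theta,\F}(\lambda)-\calN^G_{\xi,\F}(\lambda)
=(1+\lambda)\calQ(\lambda), \tag4
$$
where $\calQ$ is a formal power series whose coefficients are
non-negative integers.
\endproclaim

The proof occupies \S\S 4--8. Besides the theorem of de Rham and the Thom
isomorphism, it uses two standard facts. A closed manifold has a smooth
triangulation in which a given closed hypersurface is a subcomplex
(cf\. \cite{11, \S 10}). A function which vanishes on a compact
non-degenerate critical submanifold equals $|y_+|^2-|y_-|^2$, where
$y_\pm\in\nu^\pm$, in a suitable tubular neighborhood and for suitable
metrics on $\nu^\pm$ ({\it the Morse lemma with parameters}, cf\.
\cite{14, \S 4}).

\subheading{4. Reduction to the trivial group}
Fix $n$ and $E$ as in \S 1. The pullback of $\theta$ to $E\times M$
descends to a closed form $\theta'$ on $M'=E\times_GM$. The bundle
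$\F\otimes\E_{t\theta}$ descends to $\F'\otimes\E_{t\theta'}$, where
$\F'=E\times_G\F$. By (1), the Novikov numbers of $(\theta',\F')$ are the
equivariant Novikov numbers of $(\theta,\F)$ in degrees up to $n$.

Over a small open set $B\subset E/G$ the manifold $M'$ is $B\times M$,
and $\theta'$ is the pullback of $\theta$. Hence $\theta'$ is
non-degenerate in the sense of Bott. Its critical components are the
manifolds
$$
E\times_G(G\cdot Z)=E\times_{G_Z}Z,
$$
one for each $G$-orbit of components of $C$, and their negative bundles
are $E\times_{G_Z}(\nu^-|_Z)$. The orbit of $Z$ has $|G:G_Z|$ members,
which cancels the denominator in (3). So (1), applied to the groups
$G_Z$, shows that $\calM_{\theta',\F'}$ and $\calM^G_{\theta,\F}$ also
agree in degrees up to $n$.

The coefficient of $\lambda^n$ in $(\calM-\calN)/(1+\lambda)$ depends
only on these degrees, and $n$ is arbitrary. It therefore suffices to
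treat the trivial group. In that case both polynomials are additive over
the components of the manifold. {\it In \S\S 5--8 the group is trivial
and $M$ is connected.}

\subheading{5. Rounding the relative periods}
Since $\theta$ is closed and vanishes on $C$, integration of $\theta$
defines a homomorphism $H_1(M,C;\ZZ)\to\RR$. Let $\Gamma$ be its image,
the group of {\it relative periods}. Fix a base point $x_0\in M$, taking
it in $C$ if $C$ is not empty.

\proclaim{Lemma}
There are a smooth map $h:M\to\RR/\ZZ$ and a homomorphism
$\ell:\Gamma\to\ZZ$ such that
\roster
\item"(a)" $dh$ is a positive constant multiple of $\theta$ near $C$,
and has no zeros outside $C$;
\item"(b)" $h=0$ on $C$ and at $x_0$;
\item"(c)" $\int_\gamma dh=\ell\big(\int_\gamma\theta\big)$ for every
loop $\gamma$.
\endroster
\endproclaim

\demo{Proof}
The group $\Gamma$ is finitely generated and torsion free. Choose a basis
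$a_1,\dots,a_p$ and write $\int_\gamma\theta=\sum n_j(\gamma)a_j$ for
$\gamma\in H_1(M,C;\ZZ)$, with $n_j(\gamma)\in\ZZ$. By the theorem of de
Rham for the pair $(M,C)$, there are closed 1-forms $\omega_j$, vanishing
near $C$, with $\int_\gamma\omega_j=n_j(\gamma)$. For $N>0$ set
$$
\ell(a_j)=\lfloor Na_j\rfloor,\qquad
\omega=N\theta-\sum_j\big(Na_j-\lfloor Na_j\rfloor\big)\omega_j. \tag5
$$
The last sum is bounded independently of $N$, and is supported in a fixed
compact set on which $\theta$ has no zeros. So for large $N$ the form
$\omega$ equals $N\theta$ near $C$ and has no zeros outside $C$.
Moreover,
$$
\int_\gamma\omega=\sum_j n_j(\gamma)\lfloor Na_j\rfloor
=\ell\Big(\int_\gamma\theta\Big)\in\ZZ
$$
whenever $\gamma$ is a loop or a path with both ends in $C$. Thus
$h(x)=\int_{x_0}^x\omega\bmod\ZZ$ is well defined and has all three
properties. \qed
\enddemo

\subheading{6. The cut manifold}
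By (a) and (b), $1/2$ is a regular value of $h$. Cutting $M$ along the
hypersurface $V=h^{-1}(1/2)$, which may be empty, we obtain the compact
manifold
$$
W=\big\{(x,s)\in M\times[-\tfrac12,\tfrac12]:\ h(x)=s\bmod\ZZ\big\}
$$
with the function $f(x,s)=s$. Its boundary consists of two copies
$V_\pm=f^{-1}(\pm1/2)$ of $V$. The critical set of $f$ is a copy of $C$,
with the same bundles $\nu^\pm$, and {\it all of it lies on the level
$f=0$}. We write $\F$ also for the pullback of $\F$ to $W$. The following
description of a single critical level is classical (cf\. \cite{2} and
\cite{1, \S 1}); we include the proof.

\proclaim{Lemma}
$\calM_{\theta,\F}(\lambda)=\sum_i\lambda^i\dim H^i(W,V_-;\F)$.
\endproclaim

\demo{Proof}
Take a small tubular neighborhood $U=\{|y_\pm|<\varepsilon\}$ of $C$ in
which $f=|y_+|^2-|y_-|^2$. A partition of unity gives a vector field $v$
on $W$, with $df(v)<0$ outside $C$, whose time $u$ flow in $U$ is the
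fiberwise map $(y_+,y_-)\mapsto(e^{-u}y_+,e^uy_-)$. Let $S$ be the set of
points whose forward trajectories never reach $V_-$. Since $v$ is
transversal to $V_-$, the set $W\setminus S$ is open, and the flow
deformation retracts it onto $V_-$.

Every trajectory in $S$ approaches $C$, and so $f\ge0$ on $S$. A point of
$U$ with $y_-\ne0$ flows into $\{f<0\}$. Hence $S\cap U=\{y_-=0\}$. As
$S$ is compact, the flow carries all of $S$ into this disk bundle in
finite time. It follows that $S$ is a compact submanifold, transversal to
$\partial W$, which deformation retracts onto $C$ and whose normal bundle
restricts to $\nu^-$ on $C$. By excision and the Thom isomorphism,
$$
H^i(W,V_-;\F)\cong H^i(W,W\setminus S;\F)\cong
\bigoplus_ZH^{i-\ind(Z)}\big(Z,\F|_Z\otimes o(Z)\big),
$$
as required. \qed
\enddemo

\subheading{7. Two differentials on one space}
Triangulate $M$ with $V$ as a subcomplex, and orient the simplices. Let
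$\F(\sigma)$ be the space of flat sections of $\F$ over a closed simplex
$\sigma$. The simplicial cochains with coefficients in $\F$ form the
finite dimensional spaces
$$
K^i=\bigoplus_{\dim\sigma=i}\F(\sigma).
$$
The coboundary has one block $\delta_{\sigma\tau}:\F(\tau)\to\F(\sigma)$
for each simplex $\sigma$ and each face $\tau\subset\sigma$ of
codimension one. This block extends a flat section from $\tau$ to
$\sigma$ and multiplies it by the incidence sign. We will rescale the
blocks in two ways.

{\it The Morse differential.} Each open simplex either lies in $V$ or
misses $V$. So $h$ has a unique continuous branch $h_\sigma:\sigma\to\RR$
which maps the interior of $\sigma$ into $(-1/2,1/2]$. The graphs of the
functions $h_\sigma$, together with the simplices of $V_-$, triangulate
$W$. On a face $\tau$ of $\sigma$ the difference
$$
m_{\sigma\tau}=h_\tau-h_\sigma
$$
equals $1$ if the corresponding face of the graph of $h_\sigma$ lies in
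$V_-$, and equals $0$ otherwise. Consider the polynomial matrix
$$
A(z)=\big(z^{m_{\sigma\tau}}\delta_{\sigma\tau}\big). \tag6
$$
Putting $z=0$ erases exactly the faces which lie in $V_-$. Therefore
{\it $(K^*,A(0))$ is the cochain complex of the pair $(W,V_-)$ with
coefficients in $\F$}.

{\it The Novikov differential.} For each $\sigma$ choose a path from
$x_0$ to a point of $\sigma$. Integrating $\theta$ along this path, and
then inside $\sigma$, gives a primitive $g_\sigma$ of $\theta$ on
$\sigma$. Integrating $dh$ in the same way gives $h_\sigma+k_\sigma$ for
some integer $k_\sigma$. For a face $\tau$ of $\sigma$, the constant
$c_{\sigma\tau}=g_\tau-g_\sigma$ is the integral of $\theta$ over the
loop obtained by joining the two paths inside $\sigma$. Thus
$c_{\sigma\tau}\in\Gamma$, and property (c) of \S 5 gives
$$
\ell(c_{\sigma\tau})=m_{\sigma\tau}+k_\tau-k_\sigma. \tag7
$$
Multiplication by $e^{-tg_\sigma}$ identifies $\F(\sigma)$ with the space
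of flat sections of $\F\otimes\E_{t\theta}$ over $\sigma$. Therefore,
with
$$
D(t)=\big(e^{-tc_{\sigma\tau}}\delta_{\sigma\tau}\big), \tag8
$$
{\it $(K^*,D(t))$ is the cochain complex of $M$ with coefficients in
$\F\otimes\E_{t\theta}$}.

\subheading{8. Comparison of ranks}
Let $r'_i$ be the rank of $A(0):K^i\to K^{i+1}$.

\proclaim{Lemma}
The rank of $D(t):K^i\to K^{i+1}$ takes its maximal value $r_i$ at all
but finitely many $t\in\RR$, and $r_i\ge r'_i$.
\endproclaim

\demo{Proof}
Choose bases in the spaces $\F(\sigma)$. The minors of $D(t)$ belong to
the ring $R$ of finite sums $\sum_{c\in\Gamma}b_ce^{-tc}$ with
$b_c\in\CC$. Unless all $b_c$ vanish, such a sum has finitely many real
zeros, because it is analytic and a single term dominates at each end of
$\RR$. This proves the first assertion.

It also shows that the functions $e^{-tc}$ are linearly independent. So
the substitution
$$
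e^{-tc}\mapsto z^{\ell(c)}
$$
defines a homomorphism of $\CC$-algebras $R\to\CC[z,z^{-1}]$. By (7), it
takes $D(t)$ to the matrix $A(z)$ with its rows multiplied by
$z^{-k_\sigma}$ and its columns by $z^{k_\tau}$. Hence, if a minor of
$D(t)$ vanishes identically, so does the same minor of $A(z)$, and in
particular that of $A(0)$. \qed
\enddemo

We can now finish the proof of Theorem 3. By \S 7 and the last Lemma, the
Novikov numbers exist and equal $\dim K^i-r_i-r_{i-1}$. By \S\S 6 and 7,
the coefficient of $\lambda^i$ in $\calM_{\theta,\F}$ equals
$\dim K^i-r'_i-r'_{i-1}$. Subtracting, we obtain
$$
\calM_{\theta,\F}(\lambda)-\calN_{\xi,\F}(\lambda)
=(1+\lambda)\sum_i(r_i-r'_i)\lambda^i, \tag9
$$
where each $r_i-r'_i$ is a non-negative integer. This is (4) for the
trivial group, and \S 4 gives the general case. \qed

\subheading{9. The exact case}
Suppose that $\theta=d\varphi$. All absolute periods then vanish, but the
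rounding of \S 5 is still needed: the group $\Gamma$ is generated by the
differences of the critical values of $\varphi$, and the map $h$ sends
all the critical components to one point of the circle. Formula (9) then
gives the Morse--Bott inequalities, and \S 4 gives the equivariant Morse
inequalities of M.~Atiyah and R.~Bott \cite{1} with complex coefficients,
without induction over the critical values.

\Refs

\ref\no 1 \by M. F. Atiyah and R. Bott
\paper The Yang--Mills equations over Riemann surfaces
\jour Phil. Trans. Roy. Soc. London A \vol 308 \yr 1983 \pages 523--615
\endref

\ref\no 2 \by R. Bott \paper Nondegenerate critical manifolds
\jour Ann. of Math. \vol 60 \yr 1954 \pages 248--261 \endref

\ref\no 3 \by M. Braverman and M. Farber
\paper Novikov inequalities with symmetry
\paperinfo arXiv:dg-ga/9606008 \endref

\ref\no 4 \by M. Braverman and M. Farber
\paper Equivariant Novikov inequalities
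\paperinfo arXiv:dg-ga/9610015 \endref

\ref\no 5 \by M. Braverman and M. Farber
\paper Novikov type inequalities for differential forms with
non-isolated zeros \paperinfo arXiv:dg-ga/9508006 \endref

\ref\no 6 \by M. Braverman and V. Silantyev
\paper Kirwan--Novikov inequalities on a manifold with boundary
\jour Trans. Amer. Math. Soc. \vol 358 \yr 2006 \pages 3329--3361 \endref

\ref\no 7 \by M. Farber
\paper Von Neumann Betti numbers and Novikov type inequalities
\paperinfo arXiv:math/9810114 \endref

\ref\no 8 \by M. Farber
\paper Topology of closed 1-forms and their critical points
\paperinfo arXiv:math/9811173 \endref

\ref\no 9 \by M. Farber \paper Counting zeros of closed 1-forms
\paperinfo arXiv:math/9903133 \endref

\ref\no 10 \by M. Farber \book Topology of closed one-forms
\bookinfo Math. Surveys and Monographs, vol. 108
\publ Amer. Math. Soc. \yr 2004 \endref

\ref\no 11 \by J. R. Munkres \book Elementary differential topology
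\bookinfo Ann. of Math. Studies, vol. 54
\publ Princeton Univ. Press \yr 1966 \endref

\ref\no 12 \by S. P. Novikov
\paper Multivalued functions and functionals. An analogue of the Morse
theory \jour Soviet Math. Dokl. \vol 24 \yr 1981 \pages 222--226 \endref

\ref\no 13 \by D. Tischler
\paper On fibering certain foliated manifolds over $S^1$
\jour Topology \vol 9 \yr 1970 \pages 153--154 \endref

\ref\no 14 \by A. G. Wasserman \paper Equivariant differential topology
\jour Topology \vol 8 \yr 1969 \pages 127--150 \endref

\endRefs
\enddocument
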